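\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\s}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ht}{\widetilde H}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ft}{\mathrm{ft}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Specialization of Artin invariants in de Rham--Witt cohomology}
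\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Artin invariant of a supersingular K3 surface can only drop under
specialization. We determine the form this law takes for every smooth proper
family in characteristic $p$ and in every degree. The dominoes in degree $n$ of
de Rham--Witt cohomology define a convex polygon with rational slopes. We prove
that it goes down under specialization, with an error bounded by the length of
the torsion of $H^{n+1}_{\crys}$ of the special fibre. The proof expresses the
polygon as an average of torsion lengths over mechanical words. Conversely, in
weight two every specialization allowed by the theorem occurs in a family of
$F$-crystals. In general, specializations of $F$-gauges generate the whole order
on polygons with positive slopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be smooth and proper over a perfect field $k$ of characteristic $p$, and
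put $W:=W(k)$. Illusie and Raynaud \cite{IR83} separated the cohomology
$H^j(X,W\Omega^i_X)$ into a finitely generated part and \emph{dominoes}. A domino
is an iterated extension of elementary ones $U_a$, indexed by an integer $a$
called the type. A supersingular K3 surface has a single elementary domino, whose
type is the Artin invariant $\sigma_0$ \cite[II.7.2]{Illusie79}. Artin showed
that $\sigma_0$ cannot increase under specialization \cite{Artin74}, see also
\cite{Ogus79}. This is the source of the stratification of the supersingular
locus.

Up to isogeny, the variation of the finitely generated part is governed in all
dimensions by the theorem of Grothendieck and Katz on Newton polygons
\cite{Katz79}. This paper settles the corresponding problem for the types: what
replaces Artin's theorem in an arbitrary smooth proper family? To our knowledge
no general answer was known, even for surfaces. There are three difficulties. A
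domino has several types, which are not monotone one at a time. In degrees above
two, dominoes in different rows of the slope spectral sequence interact.
Finally, crystalline torsion can jump.

Ekedahl \cite{Ekedahl86} showed how to assemble the dominoes of total degree $n$
into a \emph{diagonal domino}, and Zhang \cite{ZhangHN} constructed a
Harder--Narasimhan filtration on such objects. We write $D^n(X)$ for the
diagonal domino of $X$ in degree $n$ (Definition~\ref{def:polygon}). Let
$\mu_1\le\dots\le\mu_\rho$ be its slopes, repeated according to rank. The
\emph{Artin polygon} $P^n(X)$ is the convex piecewise linear function with value
$\mu_1+\dots+\mu_j$ at $j=0,\dots,\rho$, and with value $+\infty$ to the right of
$\rho$. Fibres of families are always taken over the perfect closure of the
residue field.

\medskip
\noindent\textbf{Theorem A} (Specialization: Theorem~\ref{thm:main} and
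Proposition~\ref{prop:geometric})\textbf{.}
\emph{Let $X\to B$ be a smooth proper morphism of $\Fp$-schemes, let $s\in B$ be
a specialization of $\eta\in B$, and let $e$ be the length of the torsion of
$H^{n+1}_{\crys}(X_s)$. Then
\[
 P^n(X_s)\le P^n(X_\eta)+e .
\]
If $H^{n+1}_{\crys}$ of every fibre is torsion-free, then for each polygon $P$
the set $\{x\in B:P^n(X_x)\le P\}$ is closed.}

\medskip
For $n=2$ the slopes are the types of the domino of
$d\colon H^2(W\mathcal O)\to H^2(W\Omega^1)$. If these are
$a_1\le\dots\le a_\rho$ on $X_\eta$ and $a'_1\le a'_2\le\cdots$ on $X_s$, the
theorem reads
\[
 a'_1+\dots+a'_j\le a_1+\dots+a_j+e\qquad(1\le j\le\rho).
\]
Artin's theorem is the case $\rho=1$, $e=0$.

The proof rests on a formula for the polygon, which we state here for an
$F$-crystal $(H,\varphi)$. Such a crystal has an Artin polygon $P(H)$, and
$P^n(X)=P(H^n_{\crys}(X))$ when $X$ is Mazur--Ogus. For
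$\br=(r_1\ge\dots\ge r_m)$ put
\[
 N^{\br}:=\{x\in H:\varphi^jx\in p^{r_1+\dots+r_j}H\text{ for }1\le j\le m\},
 \qquad
 c(\br):=\sum_{j=1}^m\ell(H/N^{(r_j)})-\ell(H/N^{\br}).
\]
The \emph{mechanical word} of slope $\lambda$ and intercept $\theta$ is the
function
\[
 \varepsilon_{\lambda,\theta}(i):=\lfloor i\lambda+\theta\rfloor
 -\lfloor(i-1)\lambda+\theta\rfloor\qquad(i\in\Z).
\]

\medskip
\noindent\textbf{Theorem B} (Proposition~\ref{prop:lattice})\textbf{.}
\emph{Let $H$ have Hodge slopes in $[0,n]$, let $\mu_i$ be the slopes of $P(H)$,
and let $\lambda\in\Q_{\ge0}$. Let $\br(\lambda,\theta)$ be the nonincreasing
sequence in $[1,n-1]$ in which $r$ occurs $\varepsilon_{\lambda,\theta}(r)$
times. Then}
\[
 \sum_i\max(\lambda-\mu_i,0)=\int_0^1c\bigl(\br(\lambda,\theta)\bigr)\,d\theta .
\]

\medskip
The left side is the Legendre transform of the polygon. The integrand is the
length of a torsion module that varies in a perfect complex over the base, and so
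it is upper semicontinuous. The equality uses Zhang's classification of stable
objects. We deduce from it that the Nygaard modification of a stable object by a
mechanical word has cohomology in only one degree (Lemma~\ref{lem:key}).

We next show that the order in Theorem~A is the right one. A polygon is
\emph{positive} if its slopes are positive and its vertices are lattice points.
Write $P\rightsquigarrow P'$ if some $F$-gauge over $\Fp[z^{1/p^\infty}]$, with
fibres concentrated in degree $0$, has Artin polygon $P$ at the generic point and
$P'$ at $z=0$.

\medskip
\noindent\textbf{Theorem C} (Converse: Theorems~\ref{thm:weight-two}
and~\ref{thm:generate})\textbf{.}
\emph{Let $P$ and $P'$ be positive polygons.}
\begin{enumerate}
\item[(i)] \emph{Suppose that their slopes are integers. Then $P'\le P$ if and
only if $P\rightsquigarrow P'$ is realized by a family of $F$-crystals with
constant Hodge slopes in $\{0,1,2\}$.}
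\item[(ii)] \emph{In general, $P'\le P$ if and only if there is a chain
$P\rightsquigarrow\cdots\rightsquigarrow P'$.}
\end{enumerate}

\medskip
The chain in (ii) cannot always be replaced by one step
(Example~\ref{ex:chain}). Theorem~C concerns families over a perfect base, and we
do not claim that they come from varieties. In the last section we use Theorem~B
to compute the Artin polygons of superspecial abelian varieties in all dimensions
and degrees. The middle degrees in dimensions three and four were computed in
\cite[\S5]{ZhangHN}.

Theorem~A is an analogue of the theorem of Shatz for vector bundles
\cite{Shatz77}. Here, however, neither the rank nor the degree is constant in the
family. Theorem~C plays the role of the converse to the Grothendieck--Katz
theorem, for which see \cite{Oort00}. The modified de Rham--Witt complexes that
we use, and their relation with iterates of Frobenius, go back to Nygaard
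\cite{Nygaard81} and Ekedahl. The height of the endpoint of $P^2$ is the
degree-two Artin invariant, which is bounded for supersingular abelian varieties
in \cite{ZhangDominoes}. Yang \cite{Yang26} studies the specialization of Hodge
and Hodge--Witt polygons. Hodge--Witt numbers involve the dimensions of the
dominoes but not their types.

\medskip
\noindent\textbf{Notation and conventions.}
We write $\sigma$ for the Frobenius of Witt vectors, $\ell$ for length over $W$,
and $x^+:=\max(x,0)$. The function $\delta_i$ is the indicator of $i\in\Z$, the
function $\one_J$ is the indicator of a set $J$, and $\one$ is the constant
function. Twisting a $W$-module structure by a power of $\sigma$ does not affect
lengths, and over a field we suppress such twists.

\section{Preliminaries}
\label{sec:prelim}

We state the results that we take from \cite{IR83,Ekedahl86,ZhangHN}. The field
$k$ is perfect throughout.

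\subsection{Diagonal complexes}
\label{subsec:diagonal}

A module over the Raynaud ring $R$ is a graded $W$-module with operators $F$,
$V$, $d$ satisfying the relations of the de Rham--Witt complex. The bounded
coherent derived category $D^b_c(R)$ contains $R\Gamma(X,W\Omega^\bullet_X)$. The
total complex functor $\s\colon D^b_c(R)\to D(W)$ takes this object to
$R\Gamma_{\crys}(X)$. The \emph{twist} $M\{i\}$ shifts the internal and the
cohomological degree in opposite directions and does not change $\s(M)$.

Let $\Delta$ be the heart of Ekedahl's diagonal $t$-structure and $\Ht^n$ its
cohomology functors. The category $\Delta$ is noetherian. For $M\in\Delta$ the
complex $\s(M)$ has finitely generated cohomology, in degrees $0$ and $1$ only
\cite[I.1.4, I.1.5]{Ekedahl86}. Thus $H^0\s$ is left exact and $H^1\s$ is right
exact on $\Delta$.

A Dieudonn\'e module, always finitely generated and $V$-complete, lies in
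$\Delta$ and has $H^1\s=0$. The elementary domino $U_a$ lies in $\Delta$, with
\[
 \ell H^0\s(U_a)=a^+,\qquad \ell H^1\s(U_a)=(-a)^+ .
\]
We call $U_a\{1-i\}$ the domino $U_a$ \emph{in position $i$}. Its differential
enters internal degree $i$. The Postnikov pieces of an object $M\in\Delta$ lie in
$\Delta$. So the d\'evissage of \cite{IR83} makes $M$ an iterated extension of
twists of Dieudonn\'e modules and of elementary dominoes. The number of dominoes
in position $i$ in this d\'evissage is the domino number $\rk^i(M)$, and
$\rk(M):=\sum_i\rk^i(M)$.

Let $\phi\colon\Z\to\Z$ be the sum of a periodic and a finitely supported
function. The \emph{Nygaard modification} $M(\phi)$ replaces the differential
entering internal degree $i$ by $F^{\phi(i)}d$, where $F^{-m}d:=dV^m$. These
functors are $t$-exact autoequivalences and compose additively
\cite[0.2, I.1.6]{Ekedahl86}, \cite[\S2.1]{ZhangHN}. They preserve twists of
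Dieudonn\'e modules, and they turn $U_a$ in position $i$ into $U_{a+\phi(i)}$.
Truncation in the internal degree is exact. Hence, if the cohomology of $M$ lies
in internal degrees $[i_0,i_1]$, then $M(\phi)$ depends only on the values of
$\phi$ on $[i_0+1,i_1]$.

\subsection{Slopes and stable objects}
\label{subsec:slopes}

An object of $\Delta$ is \emph{torsion} if a power of $p$ kills it. It is
\emph{finite torsion} if moreover its rank is zero. A torsion object $T$ has a
largest finite-torsion subobject $T_{\ft}$, and $T$ is a \emph{diagonal domino}
if $T_{\ft}=0$. The quotient $T/T_{\ft}$ is always a diagonal domino. Put
$\deg T:=\ell H^0\s(T)-\ell H^1\s(T)$. Rank and degree are additive, and
\begin{equation}
\label{eq:degree}
 \deg T(\phi)=\deg T+\sum_i\phi(i)\rk^i(T)
\end{equation}
\cite[\S\S3.1, 3.2]{ZhangHN}. Every torsion object has a Harder--Narasimhan
filtration for the slope $\deg/\rk$. Its step of slope $+\infty$ is $T_{\ft}$,
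and its other graded pieces are iterated extensions of stable diagonal dominoes.
The object $U_a$ is stable of slope $a$ \cite[Theorems A and C]{ZhangHN}.

The diagonal dominoes with $\s=0$, called \emph{acyclic}, are the semistable
objects of slope $0$. Their category is equivalent to that of graded
$W[u,t]/(ut-p)$-modules of finite length, where $\deg u=1$ and $\deg t=-1$. The
simple module $k$ in degree $i$ corresponds to $U_0$ in position $i$
\cite[\S4.3]{ZhangHN}. For $J\subseteq[1,q-1]$, Ekedahl's interval object
$I_q(J)$ corresponds to the following module. It is $k$ in each degree
$1,\dots,q$. Between degrees $i$ and $i+1$ it has $(u,t)=(1,0)$ if $i\in J$, and
$(u,t)=(0,1)$ otherwise.

A \emph{path} is a function $Y\colon\{0,\dots,q\}\to\Z$ with $Y(0)=0$. Let
$\nabla Y(i):=Y(i)-Y(i-1)$ for $1\le i\le q$, extended by zero, and put
\[
 E(Y):=I_q(\varnothing)(\nabla Y).
\]
This diagonal domino is defined over $\Fp$ and killed by $p$. Ekedahl's move
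\cite[III.2.6]{Ekedahl86}, \cite[\S4.1]{ZhangHN} is an isomorphism
$I_q(J\cup\{i\})(\delta_i)\cong I_q(J)(\delta_{i+1})$ for $i\notin J$. Iterating
it gives
\begin{equation}
\label{eq:move}
 I_q(J)(\nabla Y)\cong E(Y-\one_J).
\end{equation}

\begin{theorem}[{Zhang \cite[Theorem C(i)]{ZhangHN}}]
\label{thm:zhang}
Let $\mu\in\Q$ have denominator $q$, and put $Y_\mu(i):=\lfloor i\mu\rfloor$ for
$0\le i\le q$. The stable objects of slope $\mu$ are the twists of $E(Y_\mu)$.
\end{theorem}

\subsection{\texorpdfstring{$F$}{F}-gauges}
\label{subsec:gauges}

\begin{definition}
\label{def:gauge}
Let $A$ be a perfect $\Fp$-algebra. An \emph{$F$-gauge over $A$} of level
$[l_0,l_1]$ is a complex of graded $W(A)[u,t]/(ut-p)$-modules $(G^r)_{r\in\Z}$,
together with an isomorphism $\tau\colon\sigma^*G^{l_1}\simeq G^{l_0}$, such that
\begin{enumerate}
\item each $G^r$ is a perfect complex over $W(A)$,
\item $t\colon G^r\to G^{r-1}$ is an isomorphism for $r\le l_0$, and
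$u\colon G^r\to G^{r+1}$ is an isomorphism for $r\ge l_1$,
\item the ranks of the modules $H^n(G^{l_0}_x)$ are locally constant in
$x\in\operatorname{Spec}A$.
\end{enumerate}
Here $G_x$ is the derived base change to $W(\kappa(x))$. We put
$G^{-\infty}:=G^{l_0}$. The iterates of $t$ give a linear map
$\iota_r\colon G^r\to G^{-\infty}$. The iterates of $u$ followed by $\tau$ give a
semilinear map $\varphi_r\colon G^r\to G^{-\infty}$.
\end{definition}

Ekedahl constructed an equivalence $S$ from $D^b_c(R)$ to $F$-gauges over $k$
\cite[II.3--5]{Ekedahl86}, \cite[\S2.1]{ZhangHN}. It has
$S(M)^r=\s(M(-\delta_r))$ and $S(M)^{-\infty}=\s(M)$. In internal degree $i$,
\begin{equation}
\label{eq:maps}
 \iota_r=\begin{cases}p^{r-1-i}V,&i<r,\\ 1,&i\ge r,\end{cases}
 \qquad
 \varphi_r=\begin{cases}1,&i<r,\\ p^{i-r}F,&i\ge r.\end{cases}
\end{equation}
If a torsion object $T$ has all its slopes in $(0,+\infty]$, then every $S(T)^r$
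is concentrated in degree $0$ \cite[Theorem B]{ZhangHN}.

By a \emph{family of $F$-crystals} over $A$ with Hodge slopes in $[0,n]$ we mean
a direct sum $H=H_0\oplus\dots\oplus H_n$ of finite free $W(A)$-modules with
chosen bases, together with
\[
 \varphi(x_0,\dots,x_n)=g(\sigma x_0,\,p\sigma x_1,\dots,p^n\sigma x_n),
 \qquad g\in\mathrm{GL}(H).
\]
Over a field every $F$-crystal has this form. The modules
$N^{(r)}=\bigoplus_ip^{(r-i)^+}H_i$ form an $F$-gauge of level $[0,n]$,
compatibly with base change. Its map $\iota_r$ is the inclusion, and
$\varphi_r=p^{-r}\varphi$.

\section{The Artin polygon}

\subsection{The domino quotient}

\begin{lemma}
\label{lem:quotient}
Every $M\in\Delta$ has a largest quotient $D(M)$ that is a diagonal domino. For
all $\phi$ we have $H^1\s(M(\phi))=H^1\s(D(M)(\phi))$. Moreover
\begin{equation}
\label{eq:growth}
 \ell H^1\s(M(-m\one))=m\rk(M)+O(1)\qquad(m\to\infty),
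\end{equation}
so that $\rk D(M)=\rk M$.
\end{lemma}

\begin{proof}
Call $L\in\Delta$ \emph{Hodge--Witt} if it is an iterated extension of twists of
Dieudonn\'e modules. Then $H^1\s(L(\phi))=0$. A map from a twisted Dieudonn\'e
module to a torsion object has finite-torsion image. So $L$ has no nonzero map to
a diagonal domino.

We claim that there is a map $L\to M$ with $L$ Hodge--Witt and with torsion
kernel and cokernel. By d\'evissage we may assume that there is a sequence
$0\to M'\to M\to M''\to0$, that $L'\to M'$ is such a map, and that $M''$ is
torsion or Hodge--Witt. In the first case take $L=L'$. In the second case, a
power $p^N$ kills the cone of $L'\to M'$. So $p^N$ times the class of the
sequence lifts to $\operatorname{Hom}(M'',L'[1])$. The lift defines an extension
$L$ of $M''$ by $L'$, with a map $L\to M$ that induces $p^N$ on $M''$. This
proves the claim.

Let $C$ be the cokernel of $L\to M$, and put $D(M):=C/C_{\ft}$. Every map from
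$M$ to a diagonal domino factors through $D(M)$. The statement on $H^1\s$ follows
from right exactness.

For \eqref{eq:growth}, use the d\'evissage of \S\ref{subsec:diagonal}. For large
$m$, each factor $U_{a-m}$ has $H^0\s=0$, and its $H^1\s$ is killed by $p$ and
has length $m-a$. The other factors have only $H^0\s$, which does not depend on
$m$. The images of the connecting maps therefore have a bounded number of
generators and bounded exponent, hence bounded length.
\end{proof}

\begin{definition}
\label{def:polygon}
For $M\in D^b_c(R)$ put $D^n(M):=D(\Ht^nM)$. The \emph{Artin polygon} $P^n(M)$ is
the polygon formed from the slopes of $D^n(M)$ as in the introduction. We write
$D^n(X)$ and $P^n(X)$ when $M=R\Gamma(X,W\Omega_X^\bullet)$. For an $F$-gauge $G$
over $k$ put $P^n(G):=P^n(S^{-1}G)$. For an $F$-crystal $H$, the polygon $P(H)$
is $P^0$ of its $F$-gauge.
\end{definition}

Recall that $X$ is Mazur--Ogus if its crystalline cohomology is torsion-free and
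its Hodge--de Rham spectral sequence degenerates. In that case $S(\Ht^n)$ is the
$F$-gauge of the crystal $H^n_{\crys}(X)$ \cite[III.4, IV.1]{Ekedahl86},
\cite[\S5]{ZhangHN}. Hence $P^n(X)=P(H^n_{\crys}(X))$.

For any $X$, the rows $j\le1$ of the slope spectral sequence carry no dominoes
\cite{IR83}. The domino of $H^2(W\mathcal O)\to H^2(W\Omega^1)$ is therefore a
quotient of $\Ht^2$ with Hodge--Witt kernel. So it equals $D^2(X)$, and the
slopes of $P^2(X)$ are its types.

The \emph{Legendre transform} of a polygon $P$ with slopes $\mu_i$ is
\[
 P^*(\lambda):=\sum_i(\lambda-\mu_i)^+=\max_{x\ge0}\bigl(\lambda x-P(x)\bigr).
\]
Since $P(x)=\sup_{\lambda\in\Q}(\lambda x-P^*(\lambda))$ for $x\ge0$, we have
\begin{equation}
\label{eq:legendre}
 P'\le P+e\quad\Longleftrightarrow\quad
 P^*(\lambda)\le P'^{*}(\lambda)+e\ \text{ for all }\lambda\in\Q .
\end{equation}

\subsection{Modification by mechanical words}

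For $\lambda\in\Q$ the word $\varepsilon=\varepsilon_{\lambda,\theta}$ is
periodic, and only finitely many words occur as $\theta$ ranges over $[0,1)$. We
need two properties:
\begin{equation}
\label{eq:balanced}
 \Bigl|\sum_{i<l\le j}\varepsilon(l)-(j-i)\lambda\Bigr|<1\quad(i\le j),
 \qquad\int_0^1\varepsilon_{\lambda,\theta}(i)\,d\theta=\lambda .
\end{equation}

\begin{lemma}
\label{lem:key}
Let $U$ be stable of slope $\mu\in\Q$, and let
$\varepsilon=\varepsilon_{\lambda,\theta}$.
\begin{enumerate}
\item[(i)] If $\mu\le\lambda$, then $H^0\s(U(-\phi))=0$ for all
$\phi\ge\varepsilon$.
\item[(ii)] If $\mu\ge\lambda$, then $H^1\s(U(-\phi))=0$ for all
$\phi\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in \eqref{eq:balanced} is invariant under translation. By
Theorem~\ref{thm:zhang} we may therefore take $U=E(Y_\mu)$. Call a path $Z$
\emph{admissible} if
\[
 \lfloor j\mu\rfloor\le Z(j)\le\lceil j\mu\rceil\qquad(0\le j\le q).
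\]
Such a path equals $Y_\mu+\one_J$ for some $J\subseteq[1,q-1]$. By
\eqref{eq:move},
\[
 U(-\nabla Z)=E(-\one_J)\cong I_q(J),
\]
which is an iterated extension of copies of $U_0$ in positions $1,\dots,q$.
Consequently $U(-\phi)$ is an iterated extension of twists of the dominoes
$U_{\nabla Z(i)-\phi(i)}$, $1\le i\le q$. It is enough to find an admissible $Z$
with $\nabla Z\le\varepsilon$ on $[1,q]$ in case (i), and one with
$\nabla Z\ge\varepsilon$ on $[1,q]$ in case (ii).

In case (i) put
\[
 Z(j):=\min_{0\le i\le j}\Bigl(\lceil i\mu\rceil+\sum_{i<l\le j}\varepsilon(l)\Bigr).
\]
Then $Z(j)\le Z(j-1)+\varepsilon(j)$, and the term $i=j$ gives
$Z(j)\le\lceil j\mu\rceil$. By \eqref{eq:balanced}, every term is an integer
strictly greater than $i\mu+(j-i)\lambda-1\ge j\mu-1$. Hence
$Z(j)\ge\lfloor j\mu\rfloor$.

In case (ii) put
\[
 Z(j):=\max_{0\le i\le j}\Bigl(\lfloor i\mu\rfloor+\sum_{i<l\le j}\varepsilon(l)\Bigr).
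\]
Then $Z(j)\ge Z(j-1)+\varepsilon(j)$ and $Z(j)\ge\lfloor j\mu\rfloor$. Every term
is an integer strictly less than $j\mu+1$, so $Z(j)\le\lceil j\mu\rceil$.
\end{proof}

\begin{proposition}
\label{prop:mean}
Let $T\in\Delta$ be torsion, and let $\mu_i$ be the slopes of $T/T_{\ft}$,
repeated according to rank. For $\lambda\in\Q$,
\begin{align*}
 \int_0^1\ell H^1\s\bigl(T(-\varepsilon_{\lambda,\theta})\bigr)\,d\theta
 &=\sum_i(\lambda-\mu_i)^+,\\
 \int_0^1\ell H^0\s\bigl(T(-\varepsilon_{\lambda,\theta})\bigr)\,d\theta
 &=\deg T_{\ft}+\sum_i(\mu_i-\lambda)^+ .
\end{align*}
\end{proposition}

\begin{proof}
Let $T'\subseteq T$ be the Harder--Narasimhan step with slopes $>\lambda$. It
contains $T_{\ft}$. Put $T'':=T/T'$ and $\varepsilon:=\varepsilon_{\lambda,\theta}$.
By Lemma~\ref{lem:key} and d\'evissage, $H^1\s(T'(-\varepsilon))=0$ and
$H^0\s(T''(-\varepsilon))=0$. The long exact sequence gives
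\[
 \ell H^1\s(T(-\varepsilon))=-\deg T''(-\varepsilon),\qquad
 \ell H^0\s(T(-\varepsilon))=\deg T'(-\varepsilon).
\]
By \eqref{eq:degree} and \eqref{eq:balanced}, the averages of the right sides are
$\lambda\rk T''-\deg T''$ and $\deg T'-\lambda\rk T'$.
\end{proof}

For $M\in D^b_c(R)$ put
\[
 e^{n+1}(M,\phi):=\ell\bigl(H^{n+1}\s(M(-\phi))_{\tors}\bigr).
\]

\begin{corollary}
\label{cor:mean}
There is a nonnegative nonincreasing function $b\colon\Q\to\Q$, depending on $M$
and $n$, such that
\[
 \int_0^1e^{n+1}(M,\varepsilon_{\lambda,\theta})\,d\theta=P^n(M)^*(\lambda)+b(\lambda).
\]
In particular $P^n(M)^*(0)+b(0)=e^{n+1}(M,0)$. If $e^{n+1}(M,0)=0$, then
\begin{equation}
\label{eq:exact}
 H^{n+1}\s(M(-\phi))_{\tors}=H^1\s\bigl(D^n(M)(-\phi)\bigr)
 \qquad\text{for all }\phi\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
The amplitude of $\s$ and Lemma~\ref{lem:quotient} give an exact sequence
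\[
 0\to H^1\s\bigl(D^n(M)(-\phi)\bigr)\to H^{n+1}\s(M(-\phi))
 \to H^0\s\bigl((\Ht^{n+1}M)(-\phi)\bigr)\to0 ,
\]
whose first term has finite length. As $\Delta$ is noetherian, $\Ht^{n+1}M$ has a
largest torsion subobject $T$. Multiplication by $p$ is injective on the quotient
by $T$, and $H^0\s$ is left exact. So the torsion of the last term is
$H^0\s(T(-\phi))$. The formula follows from Proposition~\ref{prop:mean}, with $b$
the second integral there for this $T$. For $\lambda=0$ the mechanical word is
zero, which gives the second assertion.

If $e^{n+1}(M,0)=0$, then $b(0)=0$. Thus $T$ is a diagonal domino with slopes
$\le0$. Lemma~\ref{lem:key}(i) with $\lambda=0$ gives $H^0\s(T(-\phi))=0$ for all
$\phi\ge0$.
\end{proof}

\section{The specialization theorem}

\subsection{Modifications in terms of the \texorpdfstring{$F$}{F}-gauge}

Let $G$ be an $F$-gauge over $A$ and let $\br=(r_1\ge\dots\ge r_m)$. Define
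\[
 K_{\br}(G):=\fib\Bigl(\bigoplus_{j=1}^m(\sigma^*)^{m-j}G^{r_j}\longrightarrow
 \bigoplus_{j=1}^{m-1}(\sigma^*)^{m-j-1}G^{-\infty}\Bigr),
\]
where the $j$-th component of the map is
$\varphi_{r_j}x_j-\iota_{r_{j+1}}x_{j+1}$. The Frobenius twists make this map
linear. For $m=0$ put $K_{\br}(G):=G^{-\infty}$.

The complex $K_{\br}(G)$ is perfect over $W(A)$ and commutes with base change.
After inverting $p$ it is a Frobenius twist of $G^{-\infty}[1/p]$, because each
$\iota_r$ becomes invertible. If $G$ has level $[l_0,l_1]$ and $\phi\ge0$, let
$\br(\phi)$ be the nonincreasing sequence in $[l_0+1,l_1-1]$ in which $r$ occurs
$\phi(r)$ times.

\begin{proposition}
\label{prop:K}
Let $M\in D^b_c(R)$, and suppose that $S(M)$ has level $[l_0,l_1]$. For
$\phi\ge0$ we have $K_{\br(\phi)}(S(M))\simeq\s(M(-\phi))$.
\end{proposition}

\begin{proof}
The map $\iota_r$ is invertible for $r\le l_0$, and $\varphi_r$ is invertible for
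$r\ge l_1$. So appending an entry $\le l_0$ to $\br$, or prepending an entry
$\ge l_1$, does not change $K_{\br}$. By \S\ref{subsec:diagonal} we may therefore
assume that $\phi$ has finite support and that every $r\in\Z$ occurs $\phi(r)$
times in $\br$. We may also assume $m\ge1$.

We construct a natural isomorphism for a single $R$-module $M$. The general case
follows by applying it termwise and totalizing. Fix an internal degree $i$, and
let $h$ be the number of $j$ with $r_j>i$. By \eqref{eq:maps}, in degree $i$ we
have $\varphi_{r_j}=1$ for $j\le h$ and $\iota_{r_j}=1$ for $j>h$. In the system
\[
 \varphi_{r_j}x_j-\iota_{r_{j+1}}x_{j+1}=y_j\qquad(1\le j<m),
\]
the equations with $j\le h$ can thus be solved for $x_j$, and those with $j\ge h$
for $x_{j+1}$. So the map defining $K_{\br}$ is surjective in degree $i$. Its
kernel is identified with $M^i$ by the coordinate $x_h=x_{h+1}$, where only one
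of the two is present if $h=0$ or $h=m$.

It remains to compute the differential of the kernel from degree $i-1$ to degree
$i$. If $\phi(i)=0$, the same coordinate serves in both degrees, and the
differential on that component is $d$. Let $a:=\phi(i)>0$, so that
$r_{h+1}=\dots=r_{h+a}=i$. The coordinate in degree $i-1$ is $x_{h+a}$. In that
degree $\varphi_i=1$ and $\iota_i=V$, so $x_{h+1}=V^{a-1}x_{h+a}$ on the kernel.
The coordinate in degree $i$ is $x_{h+1}$, and the differential on this component
is $dV$. The differential of the kernel is therefore $dV^a$, which is that of
$M(-\phi)$.
\end{proof}

\begin{proposition}
\label{prop:lattice}
Let $H$ be an $F$-crystal over $k$ with Hodge slopes in $[0,n]$. Then
$c(\br)=\ell H^1K_{\br}(H)$, and for $\lambda\in\Q_{\ge0}$
\[
 P(H)^*(\lambda)=\int_0^1c\bigl(\br(\lambda,\theta)\bigr)\,d\theta .
\]
If $n=2$, the slopes of $P(H)$ are positive integers.
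\end{proposition}

\begin{proof}
For $m\ge1$, the module $H^1K_{\br}(H)$ is the cokernel of
$\beta\colon\bigoplus_jN^{(r_j)}\to H^{m-1}$. Projection to $x_1$ identifies
$\ker\beta$ with $N^{\br}$. The map $(x_1,\beta)\colon\bigoplus_jN^{(r_j)}\to H^m$
is triangular, with the inclusions on the diagonal up to sign. So its cokernel has
length $\sum_j\ell(H/N^{(r_j)})$. That cokernel is also an extension of
$\operatorname{coker}\beta$ by $H/N^{\br}$. This proves the first claim.

The $F$-gauge of $H$ has $H^1(G^{-\infty})=0$. Hence the function $b$ of
Corollary~\ref{cor:mean} vanishes for $\lambda\ge0$, and the formula follows from
Proposition~\ref{prop:K}.

If $n=2$, then $\br(\lambda,\theta)$ consists of $\lfloor\lambda+\theta\rfloor$
ones. So $P(H)^*$ is affine between consecutive nonnegative integers, and
$P(H)^*(1)=c((1))=0$.
\end{proof}

\subsection{Semicontinuity}

The next lemma is the argument with minors that is used for Hodge polygons in
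\cite{Katz79}.

\begin{lemma}
\label{lem:minors}
Let $A$ be perfect, and let $C$ be a perfect complex over $W(A)$ such that the
ranks of all $H^n(C_x)$ are locally constant. Then
$x\mapsto\ell(H^{n+1}(C_x)_{\tors})$ is upper semicontinuous on
$\operatorname{Spec}A$.
\end{lemma}

\begin{proof}
Locally on $\operatorname{Spec}A$, we may take $C$ to be a bounded complex of
finite free modules and the ranks of cohomology to be constant. By induction on
the degree, the rank $\rho$ of $C_x^n\to C_x^{n+1}$ is then constant. The torsion
of $H^{n+1}(C_x)$ is the torsion of the cokernel of this map. Its length is the
least valuation of a $\rho\times\rho$ minor. For $w\in W(A)$, the condition that
$w$ have valuation $\ge m$ at $x$ is the vanishing of $m$ Witt components, which
is closed.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be an $F$-gauge over a perfect ring $A$, and put $M_x:=S^{-1}(G_x)$.
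\begin{enumerate}
\item[(i)] For every $\phi\ge0$, the function $x\mapsto e^{n+1}(M_x,\phi)$ is
upper semicontinuous.
\item[(ii)] Let $s$ be a specialization of $\eta$, and let $e$ be the length of
the torsion of $H^{n+1}(G_s^{-\infty})$. Then $P^n(G_s)\le P^n(G_\eta)+e$.
\item[(iii)] If all $H^{n+1}(G_x^{-\infty})$ are torsion-free, then
$\{x:P^n(G_x)\le P\}$ is closed for every polygon $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:minors} for $K_{\br(\phi)}(G)$, combined with
Proposition~\ref{prop:K}.

Write $P_x:=P^n(G_x)$, and let $b_x$ be the function of
Corollary~\ref{cor:mean} for $M_x$. For $\lambda\in\Q_{\ge0}$ the words
$\varepsilon_{\lambda,\theta}$ are nonnegative. So $P_x^*(\lambda)+b_x(\lambda)$
is a finite convex combination of the functions in (i), and is upper
semicontinuous. Hence
\[
 P_\eta^*(\lambda)\le P_\eta^*(\lambda)+b_\eta(\lambda)
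 \le P_s^*(\lambda)+b_s(\lambda)\le P_s^*(\lambda)+e ,
\]
where we used $b_s(\lambda)\le b_s(0)\le e$. For $\lambda<0$ we have
$P_\eta^*(\lambda)\le P_\eta^*(0)\le P_s^*(0)+b_s(0)=e$. Now (ii) follows from
\eqref{eq:legendre}.

In (iii), $b_x$ vanishes on $\lambda\ge0$ and $P_x^*$ vanishes on $\lambda\le0$.
By \eqref{eq:legendre}, the set in question is the intersection over
$\lambda\in\Q_{\ge0}$ of the closed sets $\{x:P_x^*(\lambda)\ge P^*(\lambda)\}$.
\end{proof}

Theorem~A is local on the base and insensitive to perfection. It therefore
follows from Theorem~\ref{thm:main} and the following known facts about the
Nygaard filtration.

\begin{proposition}
\label{prop:geometric}
Let $X$ be smooth and proper over a perfect ring $A$. There is an $F$-gauge $G$
over $A$ with $G_x\simeq S\bigl(R\Gamma(X_x,W\Omega^\bullet)\bigr)$ for all $x$.
\end{proposition}

\begin{proof}
Let $G^r$ be the $r$-th step of the Nygaard filtration on
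$R\Gamma_{\crys}(X/W(A))$, with its divided Frobenius \cite[\S15]{BS22},
\cite[\S\S3.3, 4.2]{Bhatt22}. The complex $R\Gamma_{\crys}(X/W(A))$ is perfect
and commutes with base change. Each graded piece of the filtration is a finite
extension of shifts of Frobenius twists of the complexes
$R\Gamma(X,\Omega^i_{X/A})$. So each $G^r$ has the same two properties. Over a
perfect field, the $r$-th step is computed by the subcomplex
\[
 p^{r-1}VW\mathcal O\to\dots\to VW\Omega^{r-1}\to W\Omega^r\to\cdots
\]
\cite[\S8.1]{BMS19}. The map $\iota_r$ of \eqref{eq:maps} identifies
$W\Omega^\bullet(-\delta_r)$ with this subcomplex, and $\varphi_r$ with the
divided Frobenius.

It remains to check condition (3) of Definition~\ref{def:gauge}. By spreading
out, we may assume that $A$ is the perfection of an $\Fp$-algebra of finite type.
At closed points the crystalline Betti numbers equal the $\ell$-adic ones
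\cite{KM74,CLS98}, which are locally constant. In a local free representative of
$G^{-\infty}$, the ranks of the differentials are then locally constant on the
closed points. These ranks are constructible functions, so they are locally
constant everywhere.
\end{proof}

\section{The converse}

In this section $A=\Fp[z^{1/p^\infty}]$. The conditions of Theorem~C are
necessary by Theorem~\ref{thm:main}(ii), so we only have to construct families.

\subsection{Weight two}

A \emph{system} with $\rho$ generators over a perfect ring is a finite free
module $L$, with a $\sigma^{-1}$-linear endomorphism $\psi$ and elements
$\gamma_1,\dots,\gamma_\rho$. Over a field, we say that it has \emph{indices}
$\kappa_1,\dots,\kappa_\rho\ge0$ if
\[
 \dim\langle\psi^l\gamma_i:0\le l<j,\ 1\le i\le\rho\rangle=\sum_i\min(j,\kappa_i)
 \qquad\text{for all }j\ge0 .
\]
These are semilinear versions of the Kronecker indices of control theory. The
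linear analogue of Lemma~\ref{lem:indices} below is classical \cite{HM83}.

Regard $L$ as a module of row vectors. Let $\Psi$ be the matrix with
$\psi(v)=\sigma^{-1}(v\Psi)$, and let $\Gamma$ be the matrix with rows
$\sigma(\gamma_i)$. Given a $\rho\times\rho$ matrix $\Theta$, define a family of
$F$-crystals $H=H_0\oplus H_1\oplus H_2$ as follows. The rank of $H_0$ is $\rho$,
the rank of $H_1$ is that of $L$, and $H_2$ is a copy of $H_0\oplus H_1$. Put
\[
 g=\begin{pmatrix}\Xi&1\\1&0\end{pmatrix},\qquad
 \Xi=\begin{pmatrix}[\Theta]&[\Gamma]\\0&[\Psi]\end{pmatrix},
\]
where brackets denote entrywise Teichm\"uller lifts.

\begin{lemma}
\label{lem:system}
Suppose that the base is a field. If $\Theta$ is invertible, then $P(H)$ has no
slopes. If $\Theta=0$ and the system has indices $\kappa_i$, then the slopes of
$P(H)$ are the numbers $\kappa_i+1$.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal domino of $H$, and put $C_m:=H^1\s(D(-m\one))$ for
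$m\ge1$. By \eqref{eq:exact} and Proposition~\ref{prop:K}, $C_m$ is the cokernel
of the map $\beta\colon(N^{(1)})^m\to H^{m-1}$. Write the $j$-th argument of
$\beta$ as $(pw_j,x_j,y_j)$. Modulo $p$, the $j$-th component of $\beta$ is
\[
 \bigl(\Theta\sigma w_j+\Gamma\sigma x_j,\quad
 \Psi\sigma x_j-x_{j+1},\quad(\sigma w_j,\sigma x_j)-y_{j+1}\bigr).
\]
If $\Theta$ is invertible, this map is surjective. Then $C_m=0$ for all $m$, and
$D=0$ by \eqref{eq:growth}.

Let $\Theta=0$. Eliminating $x_j$ and $y_j$ for $j\ge2$ shows that $C_m/p$ is the
cokernel of
\[
 x\longmapsto\bigl(\Gamma\sigma(\Psi\sigma)^lx\bigr)_{0\le l\le m-2}\in(k^\rho)^{m-1}.
\]
The kernel of this map is the annihilator of the vectors $\psi^l\gamma_i$ with
$l<m-1$. Hence
\[
 \dim C_m/p=\sum_i(m-1-\kappa_i)^+ .
\]
By right exactness, $C_m/p=H^1\s((D/pD)(-m\one))$. So $\rk(D/pD)=\rho$ by
\eqref{eq:growth}. On the other hand
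$\ell(C_m)=c((1,\dots,1))\le m\,\ell(H/N^{(1)})=m\rho$, which gives
$\rk D\le\rho$. The subobject $pD$ therefore has rank zero, and it vanishes
because $D$ is a diagonal domino. We conclude that
\[
 P(H)^*(m)=\ell(C_m)=\sum_i\bigl(m-(\kappa_i+1)\bigr)^+\qquad(m\ge1).
\]
This determines the slopes, which are positive integers by
Proposition~\ref{prop:lattice}.
\end{proof}

\begin{lemma}
\label{lem:indices}
Let $\kappa_1\le\dots\le\kappa_\rho$ and $\kappa'_1\le\dots\le\kappa'_\rho$ be
nonnegative integers with $\sum_{i\le j}\kappa'_i\le\sum_{i\le j}\kappa_i$ for all
$j$. There is a system over $A$ with indices $\kappa_i$ at the generic point and
$\kappa'_i$ at $z=0$.
\end{lemma}

\begin{proof}
Let $L$ have as a basis the \emph{boxes} $(i,l)$ with $1\le l\le\kappa_i$. Call
$l$ the \emph{height} of $(i,l)$, and let $L_j$ be the span of the boxes of height
$\le j$.

Suppose that we are given $\rho$ disjoint sets of boxes, and that the heights
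occurring in each set form an initial segment of the positive integers. Order
each set by nondecreasing height. Let $\gamma_i$ be the first box of the $i$-th
set, or $0$ if that set is empty. Let $\psi$ send each box to the next box in its
set, and send last boxes and unused boxes to $0$. The indices of this system are
the sizes of the sets, and
\begin{equation}
\label{eq:flag}
 \gamma_i\in L_1,\qquad\psi(L_j)\subseteq L_{j+1}.
\end{equation}

The rows $\{(i,l)\}_l$ give such a system $(\psi^1,\gamma^1)$, with indices
$\kappa_i$. We build a second collection of sets for $i=1,\dots,\rho$ in turn. If
$\kappa'_i\le\kappa_i$, keep the first $\kappa'_i$ boxes of row $i$ and set the
others aside. Otherwise keep all of row $i$, and add $\kappa'_i-\kappa_i$ of the
boxes set aside earlier. The inequalities guarantee that enough boxes are
available. These boxes have height $\le\kappa_i$, so the heights still form an
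initial segment. We obtain a system $(\psi^0,\gamma^0)$ with indices $\kappa'_i$.

The system $(1-z)(\psi^0,\gamma^0)+z(\psi^1,\gamma^1)$ satisfies
\eqref{eq:flag}. So the vectors $\psi^l\gamma_i$ with $l<j$ lie in $L_j$. They
span $L_j$ at $z=1$, hence also at the generic point. The rank of $L_j$ is
$\sum_i\min(j,\kappa_i)$.
\end{proof}

\begin{theorem}
\label{thm:weight-two}
Let $P'\le P$ be polygons whose slopes are positive integers. There is a family
of $F$-crystals over $A$, with Hodge slopes in $\{0,1,2\}$, whose Artin polygon is
$P$ at the generic point and $P'$ at $z=0$.
\end{theorem}

\begin{proof}
Let $a_1\le\dots\le a_\rho$ and $a'_1\le\dots\le a'_{\rho'}$ be the slopes of $P$
and $P'$. Then $\rho'\ge\rho$. Apply Lemma~\ref{lem:indices} to
$\kappa_i=a_i-1$ and $\kappa'_i=a'_i-1$ for $i\le\rho$, and take $\Theta=0$. By
Lemma~\ref{lem:system}, the resulting family has slopes $a_1,\dots,a_\rho$
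generically and $a'_1,\dots,a'_\rho$ at $z=0$.

For each $i>\rho$, take a constant system with one generator and index $a'_i-1$,
and take $\Theta=(z)$. This family has no slopes generically, and has the single
slope $a'_i$ at $z=0$. The direct sum of all these families has the required
polygons.
\end{proof}

\subsection{Rational slopes}

\begin{lemma}
\label{lem:hull}
Let $Q$ be a convex lattice polygon on $[0,q]$ with $Q(0)=0$. Define a path by
$Y(i)=\lceil Q(i)\rceil-1$ for $0<i<q$, and $Y(q)=Q(q)$. Then the polygon of
$E(Y)$ is $Q$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $i\in[1,q-1]$ with $Q(i)\in\Z$. Then
$Y=\lfloor Q\rfloor-\one_J$, so $E(Y)\cong I_q(J)(\nabla\lfloor Q\rfloor)$ by
\eqref{eq:move}. For $i\in J$, the degrees $>i$ span a subobject of $I_q(J)$.
These subobjects induce a filtration of $E(Y)$, with one graded piece for each
primitive segment of $Q$. For a segment of slope $\mu$, the piece is a twist of
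the stable object $E(Y_\mu)$. The slopes are nonincreasing as we pass from the
smallest subobject to the last quotient. So the filtration refines the
Harder--Narasimhan filtration.
\end{proof}

\begin{theorem}
\label{thm:generate}
If $P'\le P$ are positive polygons, there is a chain
$P\rightsquigarrow\cdots\rightsquigarrow P'$.
\end{theorem}

\begin{proof}
Every positive polygon is that of a direct sum of stable objects over $\Fp$. The
$F$-gauge of such a sum is concentrated in degree $0$. So we may add a constant
summand with any positive polygon to a family.

Let $\widetilde P$ be obtained from $P$ by adding copies of an integer slope $N$
until its width is that of $P'$. The families with $\Theta=(z)$ above show that
$P\rightsquigarrow\widetilde P$. For large $N$ we have $P'\le\widetilde P$. We may
therefore assume that $P$ and $P'$ have the same width.

If $P'\ne P$, some vertex $v\ne(0,0)$ of $P'$ lies strictly below $P$. Let $P''$
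be the lower convex hull of the lattice points on or above $P'$ other than $v$.
Then $P''$ is positive and $P'\le P''\le P$. Only finitely many lattice points lie
between $P'$ and $P$. By induction, it suffices to prove
$P''\rightsquigarrow P'$.

These two polygons differ only over the primitive segments of $P'$ that end at
$v$ or begin at $v$. Removing a constant summand, we may assume that $P'$ consists
of these segments alone, on an interval $[0,q]$. For $0<i<q$, the lowest lattice
point over $i$ that lies on or above $P''$ has height $\lfloor P'(i)\rfloor+1$.
Define a path by $Y(i)=\lfloor P'(i)\rfloor$ for $i<q$, and $Y(q)=P''(q)$. By
Lemma~\ref{lem:hull}, the polygon of $E(Y)$ is $P''$. We work with $E(Y)$ over
$\Fp$. All objects in the two exact sequences below are killed by $p$ and have
positive slopes. So $S$ turns these sequences into levelwise exact sequences of
$\Fp$-vector spaces.

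\emph{Case 1: $v$ is an interior vertex, with abscissa $q_1$.} The degrees
$\le q_1$ span a subobject of $I_q(\varnothing)$. This gives a sequence
\[
 0\to E_1\to E(Y)\to E_2\to0 ,
\]
in which $E_1$ and $E_2$ are stable, with the slopes of the two segments of $P'$.
Split its image under $S$ at each level, compatibly with the isomorphisms $t$ and
$u$ in the two tails. The maps $u$, $t$, $\tau$ become block triangular. Extend
scalars to $A$, and multiply all off-diagonal blocks by $z$. The relations
$ut=tu=0$ persist, and invertible maps stay invertible. We obtain an $F$-gauge
over $A$ whose fibres are extensions of $E_2$ by $E_1$. At $z=0$ the extension is
split and has polygon $P'$. At $z=1$ it is $E(Y)$.

The generic extension is not split, since its polygon is at least $P''$ by
Theorem~\ref{thm:main}(ii). Modify it by $-\nabla Y$. The result is acyclic, and
corresponds to an extension of the interval module on $[q_1+1,q]$ by the one on
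$[1,q_1]$. Such an extension is determined by the scalar $t$ from degree $q_1+1$
to degree $q_1$. When this scalar is nonzero, the middle term is
$I_q(\varnothing)$. So the generic fibre is $E(Y)$ and has polygon $P''$.

\emph{Case 2: $v$ is the right endpoint.} Now $P'$ is one primitive segment, of
slope $\mu$ say, and $E(Y)=E(Y_\mu)(\delta_q)$. Represent $E(Y_\mu)$ by a complex
in internal degrees $\le q$. The identity in degrees $<q$ and $F$ in degree $q$
define a map $E(Y_\mu)\to E(Y)$. The only cohomology in internal degree $q$ is the
second term of the elementary domino in position $q$. On that term $F$ is
surjective with kernel $k$, and $V=0$. We get a sequence
\[
 0\to E(Y_\mu)\to E(Y)\to k\{-q\}\to0 ,
\]
where $k$ is the Dieudonn\'e module with $F=V=0$.

The $F$-gauge $S(k\{-q\})$ is $k$ at every level, and $u=t=0$ between levels $q$
and $q+1$. Over $A$ it has an endomorphism acting by $z$ at levels $>q$ and by
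$z^p$ at levels $\le q$. Pull back the sequence of $F$-gauges along this
endomorphism. The generic fibre is $E(Y)$, with polygon $P''$. The fibre at $z=0$
is $E(Y_\mu)\oplus k\{-q\}$, whose domino quotient $E(Y_\mu)$ has polygon $P'$.
\end{proof}

\begin{example}
\label{ex:chain}
Let $P$ have slopes $(\frac52,\frac52)$ and let $P'$ have slopes $(1,4)$. Then
$P'\le P$, but no single family realizes $P\rightsquigarrow P'$. Suppose that one
did. After a twist, its generic domino is $E(Y_{5/2})$. Its special domino is an
extension of $U_1$, in some position $i$, by a twist of $U_4$. Choose
$j\in\{1,2\}$ with $j\ne i$, and put $\phi=4\delta_j$. After modification by
$-\phi$, the special domino has $H^1\s=0$. The object $E(Y_{5/2})$ has a quotient
$U_3$ in position $2$, and by \eqref{eq:move} it also has a quotient $U_3$ in
position $1$. So its modification by $-\phi$ has $H^1\s\ne0$. This contradicts
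\eqref{eq:exact} and Theorem~\ref{thm:main}(i).
\end{example}

\section{Superspecial abelian varieties}

Abelian varieties are Mazur--Ogus. By Theorem~A, the polygons below are therefore
lower bounds for the Artin polygons of every abelian variety that has a
superspecial specialization.

\begin{proposition}
Let $\mathcal E$ be a supersingular elliptic curve over an algebraically closed
field, and let $2\le n\le 2g$. The slopes of $P^n(\mathcal E^g)$ are among the
numbers $1/q$ with $1\le q\le n-1$ and $q\equiv n-1\pmod2$. The multiplicity of
$1/q$ is
\[
 q\sum_{a=0}^{(n-1-q)/2}\binom ga\binom g{n-a}.
\]
\end{proposition}

\begin{proof}
The crystal $H^1_{\crys}(\mathcal E)$ has a basis $x,\varphi x$, and
$\varphi^2=p$. As in \cite[\S5]{ZhangHN}, consider the induced monomial basis of
$H^n_{\crys}(\mathcal E^g)$. For each $a<n/2$ it gives
$\binom ga\binom g{n-a}$ summands that are twists of
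\[
 H_{(w)}=\langle y,y'\rangle,\qquad\varphi y=y',\quad\varphi y'=p^wy,\qquad w=n-2a .
\]
On the remaining summand $\varphi$ is $p^{n/2}$ times a bijection, so that summand
has no Artin slopes. It suffices to show that $P(H_{(w)})$ has the slope $1/q$
with multiplicity $q$ for each positive $q\in\{w-1,w-3,\dots\}$, and no other
slopes.

Let $\br=(r_1\ge\dots\ge r_m)$ be a nonempty sequence in $[1,w-1]$. Put
$R_j:=r_1+\dots+r_j$ and $f(j):=R_j-jw/2$ for $0\le j\le m$. The function $f$ is
concave, and its increments have absolute value less than $w/2$. The colength of
$N^{(r_j)}$ is $r_j$. We have $N^{\br}=\langle p^\alpha y,p^{\alpha'}y'\rangle$,
where
\[
 \alpha=\max_j\bigl(R_j-w\lfloor j/2\rfloor\bigr)=\frac w2+\max_{j\text{ odd}}f(j),
 \qquad
 \alpha'=\max_j\bigl(R_j-w\lceil j/2\rceil\bigr)=\max_{j\text{ even}}f(j).
\]
By concavity, the two maxima of $f$ add up to
$2\sum_j(r_j-w/2)^+-\min_j|r_j-w/2|$. Put $\nu(r):=\min(r,w-r)$. Then
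\[
 c(\br)=R_m-\alpha-\alpha'=\sum_j\nu(r_j)-\max_j\nu(r_j)
 =\sum_{1\le h\le w/2}\bigl(\#\{j:h\le r_j\le w-h\}-1\bigr)^+ .
\]
The last expression is also valid for the empty sequence.

Take $\br=\br(\lambda,\theta)$, and put $q=w+1-2h$. By \eqref{eq:balanced}, the
count in the $h$-th term equals $\lfloor q\lambda\rfloor$ or
$\lceil q\lambda\rceil$, and its mean over $\theta$ is $q\lambda$. So the mean of
that term is $(q\lambda-1)^+=q(\lambda-1/q)^+$. The claim now follows from
Proposition~\ref{prop:lattice}.
\end{proof}

For $g=n=3$ we find the slope $\frac12$ with multiplicity $2$. For $g=n=4$ we
find $\frac13$ with multiplicity $3$ and $1$ with multiplicity $17$. Both agree
with \cite[\S5]{ZhangHN}.

\end{document}
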